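\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\advance\textwidth by 1.2in
\advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{theorem}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}

\begin{document}

\title[Faces of weight polytopes by orthogonal projection]{Faces of weight
polytopes and a short proof of the Khare--Ridenour classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare and Ridenour classified the faces of the convex hull of the weights
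of a generalized Verma module. For a simple finite-dimensional module they
also showed that faces and weak faces agree and that each face is exposed
by the sum of its weights, and they determined when two standard faces
coincide. We give a short, self-contained proof of all these statements.
The simplification lies in the finite-dimensional part, which we derive
from two orthogonal projections.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the faces of the convex hull of the weights of a
highest weight module over a complex semisimple Lie algebra $\lie g$. For
simple finite-dimensional modules they were described by Vinberg
\cite{Vin} and Casselman \cite{Cas}, and implicitly by Satake \cite{Sa}
and Borel--Tits \cite{BT}. Khare and Ridenour \cite{KR} proved a
classification in four parts, which are Theorems \ref{T1}--\ref{T4} below,
numbered as in their paper. The first extends Vinberg's theorem to
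generalized Verma modules. The second identifies faces with the
\emph{weak faces} that grew out of \cite{CDR,CG}. The third combines these
two and shows that a face is exposed by the sum of its own weights. The
fourth decides when two standard faces are equal.

Most of the work in \cite{KR} goes into Theorems \ref{T2}--\ref{T4}. The
proof there uses the Weyl--Minkowski and Carath\'eodory theorems, a
separate theory of positive weak faces, a computation with monomials in
the enveloping algebra, a case analysis on components of the Dynkin
diagram, positivity of the inverse Cartan matrix, and the longest element
of a parabolic subgroup. We need none of these. A weak face is exposed by
the shortest segment joining its affine hull to the convex hull of the
other weights. The barycenter of a standard face is an orthogonal
projection of the highest weight. It follows that the face exposed by this
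barycenter has the same barycenter, and so is the face we started from.
Theorem \ref{T1}, taken alone, already has a short proof in \cite{KR}. We
condense that argument and prove the three facts about the module that it
needs, but we claim no new idea for this part.

Several ingredients are known. Barycenters of standard faces are shown to
be dominant in \cite[\S 5.1]{KR}, and are studied further in
\cite{CM,Chi,Kh2,LCL}. Part (i) of our Proposition \ref{Sbary} is
essentially in \cite[\S 5.2]{KR}, where it comes after Theorem \ref{T3}
and serves only for Theorem \ref{T4}. The step for which we know no
precedent is to apply it first, and to two nested faces, so that it proves
Theorem \ref{T3}. Section \ref{S4} combines the description of weak faces
by affine relations \cite[\S 4.4]{KR} with the classical criterion for
faces that underlies Gale diagrams \cite[\S 5.4]{Gr}. Among later
treatments, \cite{LCL} handles finite-dimensional modules by weight
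strings and extended Dynkin diagrams, while \cite{Kh1,Kh2,DK,Te} treat
more general modules and Kac--Moody algebras, which we do not consider. No
result of these papers is used below. We assume only the basic facts on
root systems and highest weight modules in \cite{H}.

\subsection*{Organization}
Section \ref{S2} fixes notation and proves Theorem \ref{T1}. Section
\ref{S3} states the other three theorems. Section \ref{S4} contains the
one fact from convexity that they need, and Section \ref{S5} proves them.

\section{Results on generalized Verma modules}\label{S2}

\subsection{}\label{Snot}
Let $\alpha_i$ and $\omega_i$ ($i\in I$) be the simple roots and
fundamental weights of $\lie g$. Their real span $E$ carries an inner
product $(\ ,\ )$ invariant under the Weyl group $W$. Write $P$ for the
weight lattice and $P^+$ for its dominant elements, where $\nu\in E$ is
\emph{dominant} if $(\nu,\alpha_i)\ge0$ for all $i$. For $K\subset I$, let
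$E_K$ and $Q_K^+$ be the $\R$-span and the $\Z_+$-span of
$\{\alpha_k:k\in K\}$, and let $W_K$ be generated by the simple
reflections $s_k$, $k\in K$. Put $Q^+=Q_I^+$. Every $W_K$-orbit in $E$
contains a vector $\nu$ with $(\nu,\alpha_k)\ge0$ for all $k\in K$: take
one of greatest height.

For $X\subset E$ and $\nu\in E$, let
\[
X(\nu):=\{x\in X:(\nu,x)\ge(\nu,x')\text{ for all }x'\in X\}.
\]
We call $X(\nu)$ a \emph{maximizer} in $X$ if it is nonempty. The
\emph{faces} of a convex set are its maximizers, that is, the set itself
and its intersections with supporting hyperplanes. A convex combination
with positive coefficients maximizes $(\nu,-)$ exactly when all its terms
do. Hence $Y\mapsto\conv_\R Y$ is a bijection from the maximizers in $X$
to the faces of $\conv_\R X$, with inverse $F\mapsto F\cap X$.

\subsection{}\label{Sgvm}
For a positive root $\alpha$, let $x_\alpha^\pm,h_\alpha$ be the usual
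$\lie{sl}_2$-triple. Take $\lambda\in E$ and $J\subset I$ such that
$\lambda(h_{\alpha_j})\in\Z_+$ for all $j\in J$. The generalized Verma
module $M(\lambda,J)$ is obtained from the Verma module with highest
weight vector $m_\lambda$ by imposing
$(x_\alpha^-)^{\lambda(h_\alpha)+1}m_\lambda=0$ for all positive roots
$\alpha\in E_J$. We use only the following standard properties.

\begin{lem}
The set $X=\wt M(\lambda,J)$ satisfies:
\begin{enumerate}[\rm(a)]
\item $\lambda\in X\subset\lambda-Q^+$;
\item $\lambda-\Z_+\alpha_i\subset X$ for $i\notin J$;
\item $X$ is $W_J$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
At first impose only the relations for the simple roots $\alpha_j$,
$j\in J$. The vectors set to zero are highest weight vectors of the Verma
module, so the submodule they generate has its weights in
$\bigcup_{j\in J}(\lambda-\alpha_j-Q^+)$. The quotient therefore satisfies
(a) and (b). For $j\in J$, the elements $x_{\alpha_j}^\pm$ are
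ad-nilpotent and act nilpotently on the generator, hence locally
nilpotently on the quotient. This gives (c) by $\lie{sl}_2$-theory. The
remaining relations now hold automatically, because $s_\alpha\in W_J$
sends $\lambda-(\lambda(h_\alpha)+1)\alpha$ to $\lambda+\alpha$, which is
not a weight.
\end{proof}

\subsection{}
Keep $X=\wt M(\lambda,J)$, and for $K\subset I$ and $\nu\in E$ set
\[
X_K:=X\cap(\lambda-Q_K^+)=X\cap(\lambda+E_K),\qquad
I(\nu):=\{i\in I:(\nu,\alpha_i)=0\}.
\]
Since $(\nu,\lambda-\sum n_i\alpha_i)=(\nu,\lambda)-\sum
n_i(\nu,\alpha_i)$, property (a) gives
\begin{equation}\label{Edom}
X(\nu)=X_{I(\nu)}\qquad\text{for every dominant }\nu.
\end{equation}

\begin{theorem}\label{T1}
The maximizers in $X=\wt M(\lambda,J)$ are exactly the sets $wX_K$ with
$w\in W_J$ and $K\subset I$. Equivalently, the faces of $\conv_\R X$ are
exactly the sets $w\conv_\R X_K$.
\end{theorem}

\begin{proof}
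By (c), $wX(\nu)=X(w\nu)$ for $w\in W_J$. So \eqref{Edom}, with
$\nu=\sum_{i\notin K}\omega_i$, shows that each $wX_K$ is a maximizer.
Conversely, let $X(\nu)\neq\emptyset$. After applying an element of $W_J$,
we have $(\nu,\alpha_i)\ge0$ for $i\in J$. The same holds for $i\notin J$
by (b), since $(\nu,-)$ is bounded above on $X$. Now apply \eqref{Edom}.
\end{proof}

\section{Results on finite-dimensional modules}\label{S3}

Fix any subfield $\F\subset\R$. For $U\subset E$, let $\conv_\F U$ consist
of the convex combinations of $U$ with coefficients in $\F$. A point $p$
of this set belongs to $\relint\conv_\F U$ if, for every
$q\in\conv_\F U$, one can write $p=tq+(1-t)z$ with $z\in\conv_\F U$ and
$t\in\F\cap(0,1)$. For a finite set $Y\subset E$, put
$\rho_Y:=\sum_{y\in Y}y$.

\begin{defn}[\cite{KR}]
A subset $Y\subset X$ is a \emph{weak $\F$-face} of $X$ if it contains
every $U\subset X$ for which $\relint\conv_\F U$ meets $\conv_\F Y$. It is
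a \emph{positive} weak $\F$-face if, in addition,
$\relint\conv_\F(U\cup\{0\})$ is disjoint from $\conv_\F Y$ for every
$U\subset X$.
\end{defn}

\begin{theorem}\label{T2}
Let $X$ be the set of weights of a finite-dimensional $\lie g$-module. For
$\emptyset\ne Y\subsetneq X$, these conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $Y$ is a positive weak $\F$-face of $X$;
\item $Y$ is a weak $\F$-face of $X$;
\item $Y$ is the set of weights on a proper face of $\conv_\R X$.
\end{enumerate}
\end{theorem}

In the next two theorems, $\lambda\in P^+$ and $X$ is the set of weights
of the simple finite-dimensional module $V(\lambda)=M(\lambda,I)$.

\begin{theorem}\label{T3}
For $\emptyset\ne Y\subset X$, these conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $wY=X_K$ for some $w\in W$ and $K\subset I$;
\item $Y$ is a weak $\F$-face of $X$;
\item $Y=X(\rho_Y)$.
\end{enumerate}
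When they hold, $w\rho_Y\in P^+$ for any $w$ as in {\rm(i)}. If also
$Y\ne X$, then the maximum of $(\rho_Y,-)$ on $X$ is positive.
\end{theorem}

\begin{theorem}\label{T4}
The vertex set of $\conv_\R X_K$ is $W_K\lambda$, and for all
$K,L\subset I$,
\[
X_K=X_L\iff\rho_{X_K}=\rho_{X_L}\iff W_K\lambda=W_L\lambda.
\]
\end{theorem}

\begin{rem}
We have made two necessary adjustments to the wording of \cite{KR}. The
empty set is excluded, since it is vacuously a weak face. Also, Theorem
\ref{T3} has $w\rho_Y\in P^+$ in place of $\rho_Y\in P^+$. The former is
what is proved in \cite{KR}; the latter fails for $\lie g=\lie{sl}_2$,
$\lambda\neq0$ and $Y=\{-\lambda\}$.
\end{rem}

\section{Weak faces of finite sets}\label{S4}

Here is the only statement about weak faces that we need.

\begin{prop}
Let $X\subset P$ be finite. A nonempty subset $Y\subset X$ is a weak
$\F$-face of $X$ if and only if it is a maximizer in $X$.
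\end{prop}

\begin{proof}
Let $Y=X(\nu)$, let $U\subset X$, and suppose that
$p\in\conv_\F Y\cap\relint\conv_\F U$. For $u\in U$, write $p=tu+(1-t)z$
as in the definition. Since $p$ maximizes $(\nu,-)$ on $\conv_\R X$, so
does $u$. Thus $U\subset Y$.

Conversely, let $Y$ be a weak $\F$-face. As $X=X(0)$, we may assume
$Y\neq X$. We claim that the real affine hull $A$ of $Y$ is disjoint from
$C=\conv_\R(X\setminus Y)$. A common point would give a real solution of
\[
\sum_{x\in X}r_xx=0,\qquad\sum_{x\in X}r_x=0,
\]
whose coordinates outside $Y$ are nonnegative and not all zero. Discard
the variables that vanish in this solution. What remains is a linear
system with rational coefficients, so its rational solutions are dense in
its real ones. We may therefore make the $r_x$ rational without changing
any sign. Put $U=\{x:r_x>0\}$, so that $U\not\subset Y$, and rescale to
have $\sum_{u\in U}r_u=1$. Then
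\[
p:=\sum_{u\in U}r_uu=\sum_{r_y<0}(-r_y)y\in\conv_\F Y.
\]
All $r_u$ are positive, so for each $q\in\conv_\F U$ the point
$(p-tq)/(1-t)$ lies in $\conv_\F U$ for small rational $t>0$. Hence
$p\in\relint\conv_\F U$, which forces $U\subset Y$. This contradiction
proves the claim.

Since $A$ is closed and $C$ is compact, there are $a\in A$ and $c\in C$ at
minimal distance. Put $\nu=a-c\ne0$. By minimality, $\nu$ is orthogonal to
$A-a$, and $(\nu,x-c)\le0$ for all $x\in C$. Therefore
\[
(\nu,x)\le(\nu,c)<(\nu,a)=(\nu,y)\qquad(x\in X\setminus Y,\ y\in Y),
\]
that is, $Y=X(\nu)$.
\end{proof}

\section{Application to weight polytopes}\label{S5}

\subsection{}
If $Y$ is finite and $W_K$-stable, then each $s_k$ with $k\in K$ fixes
$\rho_Y$, and so
\begin{equation}\label{Eperp}
\rho_Y\perp E_K.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{S4} and the bijection in \S\ref{Snot} give
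(ii)$\iff$(iii), and (i) implies (ii) by definition. Suppose that (iii)
holds, so that $Y=X(\nu)\ne X$. The values of $(\nu,-)$ on $X$ are not all
equal, and their sum is zero by \eqref{Eperp} with $K=I$. Their maximum is
thus positive. Hence $Y=(X\cup\{0\})(\nu)$ is a weak $\F$-face of
$X\cup\{0\}$ that does not contain $0$. This gives (i).
\end{proof}

\subsection{}\label{Sbary}
From now on, $\lambda\in P^+$ and $X=\wt V(\lambda)$. Let $\lambda_K$ be
the orthogonal projection of $\lambda$ onto $E_K^\perp$. In other words,
\begin{equation}\label{Eproj}
\lambda_K\text{ is the only point of }\lambda+E_K
\text{ that is orthogonal to }E_K.
\end{equation}
The next result is the main step.

\begin{prop}
For every $K\subset I$:
\begin{enumerate}[\rm(i)]
\item both $X_K$ and $W_K\lambda$ have barycenter $\lambda_K$;
\item $\lambda_K$ is dominant, and $X(\lambda_K)=X_K$.
\end{enumerate}
\end{prop}

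\begin{proof}
Both sets in (i) are $W_K$-stable and lie in $\lambda+E_K$, so (i) follows
from \eqref{Eperp} and \eqref{Eproj}.

By (i), $\lambda-\lambda_K$ is a nonnegative combination of the
$\alpha_k$, $k\in K$. Distinct simple roots have nonpositive inner
product, so $(\lambda_K,\alpha_i)\ge(\lambda,\alpha_i)\ge0$ for
$i\notin K$, while $(\lambda_K,\alpha_i)=0$ for $i\in K$. Thus $\lambda_K$
is dominant, and \eqref{Edom} gives $X(\lambda_K)=X_L$ with
$L=I(\lambda_K)\supset K$.

Now $\lambda_K$ lies in $\lambda+E_L$ and is orthogonal to $E_L$, so
$\lambda_L=\lambda_K$ by \eqref{Eproj}. Applying (i) to $L$, we get
\[
\sum_{x\in X_L}(\lambda-x)=|X_L|\,(\lambda-\lambda_K)\in E_K.
\]
All the summands lie in $Q^+$, so each of them lies in $E_K$. Hence
$X_L=X_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1} and Proposition \ref{S4}, each of (i) and (ii) says
that $Y$ is a maximizer, and this clearly follows from (iii). Suppose that
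$wY=X_K$. By Proposition \ref{Sbary}, the integral weight
$w\rho_Y=|Y|\lambda_K$ is dominant, and
\[
wX(\rho_Y)=X(\lambda_K)=X_K=wY.
\]
This proves (iii). The maximum of $(\rho_Y,-)$ then equals its average
over $Y$, which is $(\rho_Y,\rho_Y)/|Y|$. It is positive unless
$\rho_Y=0$, in which case $Y=X(0)=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The vertices of $\conv_\R X_K$ are the one-point maximizers $X_K(\nu)$.
They are permuted by $W_K$, and $\lambda$ is one of them (take
$\nu=\sum_i\omega_i$). Any $\nu$ can be moved by $W_K$ so that
$(\nu,\alpha_k)\ge0$ for $k\in K$, and then $\lambda\in X_K(\nu)$. So the
vertex set is $W_K\lambda$.

Consequently $X_K=X_L$ implies the other two equalities. Conversely, by
Proposition \ref{Sbary}(i), either of those makes $\lambda_K$ a positive
multiple of $\lambda_L$. Then $X_K=X(\lambda_K)=X(\lambda_L)=X_L$.
\end{proof}

\end{document}
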